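\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fbar}{\bar{\mathrm{F}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{On the lengths of projective divisible codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every field $\F_q$, the lengths of the projective $\Delta$-divisible linear codes are determined asymptotically, as $\Delta$ runs through the powers of the characteristic.
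Let $N=q\Delta$ and let $b$ be the remainder of $(q-1)n$ modulo $N$.
It is known that the length $n$ of such a code satisfies $(q-1)n\geq b(N-b)$.
We show that this condition is also sufficient, up to a factor $1+\varepsilon$ and an additive term of order $N^{3/2}$.
In particular, the largest integer which is not a length is $(1+o(1))\,N^2/(4(q-1))$.

Over prime fields, we also show that every divisible set of points is the hole set of a partial spread in all large admissible dimensions.
As a consequence, the bound of Drake and Freeman is asymptotically sharp in a wide range of parameters.
\end{abstract}
\maketitle

\section{Introduction}
Let $q$ be a power of the prime $p$.
Following Ward \cite{Ward}, a linear code over $\F_q$ is \emph{$\Delta$-divisible} if $\Delta$ divides the weight of each codeword.
Kiermaier and Kurz \cite[Th.~1]{KK} determined the effective lengths of these codes for $\Delta=q^r$, and Kurz \cite{Kurz} did so for the remaining powers of $p$.
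Their codes contain columns of high multiplicity.
The application to partial spreads, however, calls for \emph{projective} codes, in which any two columns are linearly independent, and \cite[Sect.~9]{KK} asks for the lengths under this restriction.%
\footnote{By \cite[Th.~1]{Ward}, a nonzero projective $\Delta$-divisible code exists only if $\Delta$ is a power of $p$.}

Complete answers are known for a few small parameters, such as $q=2$ and $\Delta\leq 8$ \cite{HKKW,KoKu}.
For $\Delta=q^r$, the lengths up to $rq^{r+1}$ are classified \cite[Th.~12]{HKK}, and all lengths from about $q^{2r+2}/(q-1)$ on occur \cite{Survey}.
For $q=2$, all lengths from $2^{2r}-2^{r-1}$ on occur \cite[Th.~2]{Binary}.
In between, the MacWilliams identities exclude certain intervals and various constructions provide others, see \cite{Survey}.

For a power $\Delta$ of $p$ and an integer $n$, we write
\[
	N:=q\Delta\qquad\text{and}\qquad b:=(q-1)n \bmod N\ \in\{0,\ldots,N-1\}.
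\]
Our main theorem says that a single inequality governs the lengths asymptotically.

\begin{theorem}\label{thm:main}
For every prime power $q$ and every $\varepsilon>0$ there is a constant $C$ such that the following holds for all powers $\Delta$ of $p$ and all $n\in\mathbb{N}_0$.
\begin{enumerate}[(i)]
\item If there is a projective $\Delta$-divisible code of length $n$ over $\F_q$, then
\[
	(q-1)n\geq b(N-b).
\]
\item There is such a code whenever
\[
	(q-1)n\geq(1+\varepsilon)\,b(N-b)+CN^{3/2}.
\]
\end{enumerate}
\end{theorem}

Part (i) is the known consequence of the first three MacWilliams identities \cite{HKK,Survey}; the new result is (ii).
Together they give the shortest length in a residue class modulo $N$ up to a factor $1+o(1)$, as soon as $\min(b,N-b)/\sqrt N\to\infty$.
Unlike the theorem of Kiermaier and Kurz, this is not an exact list of lengths, and the error terms cannot simply be dropped (Remark~\ref{rem:error}).

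Let $\Fbar(q,\Delta)$ be the largest integer which is not the length of a projective $\Delta$-divisible code over $\F_q$.

\begin{theorem}\label{thm:frobenius}
For fixed $q$ and $\Delta\to\infty$ through the powers of $p$,
\[
	\Fbar(q,\Delta)=(1+o(1))\,\frac{q^2\Delta^2}{4(q-1)}.
\]
In the binary case, $\Fbar(2,2^r)=2^{2r}-2^r+o(2^r)$.
\end{theorem}

For $q>2$, this improves the general bound of \cite{Binary,Survey} by a factor of $4$.
For $q=2$, the leading term was known, and the second term is new.

The article is organized as follows.
Section~\ref{sect:prelim} fixes the notation.
In Section~\ref{sect:balanced}, divisible sets are described by integer-valued functions, which allows negative multiplicities.
Section~\ref{sect:signs} contains the two main steps: we construct examples of nearly optimal size with multiplicities in $\{-1,0,1\}$, and we show how to make all signs positive.
Section~\ref{sect:main} proves the two theorems and extends the first one to bounded column multiplicities.
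Section~\ref{sect:spreads} gives the application to partial spreads (Theorems~\ref{thm:holes} and~\ref{thm:DF}), and Section~\ref{sect:conclusion} lists open problems.

\section{Preliminaries}\label{sect:prelim}
All vector spaces are finite.
A \emph{$k$-subspace} is a subspace of vector space dimension $k$, and a \emph{point} is a $1$-subspace.
We write $[k]_q=(q^k-1)/(q-1)$, and $\one_X$ denotes the characteristic function of $X$.
The columns of a generator matrix of a full-length code form a multiset of points, which is a set exactly if the code is projective.
The code is $\Delta$-divisible if and only if, for each hyperplane $H$, the number of points of the multiset outside $H$ is a multiple of $\Delta$.
We then call the multiset $\Delta$-divisible.
This does not depend on the ambient space \cite[Sect.~2 and~3]{KK}.

We need two standard facts on quadratic forms over a field $\F_K$ of any characteristic \cite{Hirschfeld}.
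A nondegenerate binary form $Q$ has \emph{type} $\tau=1$ if it splits over $\F_K$, and type $\tau=-1$ if it is irreducible.
Then
\begin{equation}\label{eq:binary}
	\#\{w\in\F_K^2: Q(w)=z\}=
	\begin{cases}K-\tau&\text{if }z\neq0,\\ K-\tau+\tau K&\text{if }z=0.\end{cases}
\end{equation}
A nonzero ternary form has $K+1+\nu K$ zeros in $\PG(2,K)$ with $\nu\in\{-1,0,1\}$, and $\nu=1$ only if the zeros form a pair of lines.

\section{Balanced weightings}\label{sect:balanced}

\begin{definition}
A \emph{weighting} of an $\F_q$-vector space $V$ is a map $f\colon V\to\Z$ with $f(\gamma x)=f(x)$ for all $\gamma\in\F_q^*$.
Its \emph{norm} is $\|f\|=\sum_{x\neq0}|f(x)|$.
It is \emph{projective} if $f(x)\in\{0,1\}$ for all $x\neq0$.
A map $f\colon V\to\Z$ is \emph{$N$-balanced} if
\[
	\hat f(\psi):=\sum_{x\in V}f(x)\psi(x)\in N\Z
\]
for every character $\psi$ of the additive group of $V$.
\end{definition}

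A weighting assigns a multiplicity $f(P)$ to every point $P$, and in addition it has the value $f(0)$.
The kernel of a nontrivial character $\psi$ contains a unique hyperplane $H$, every hyperplane arises in this way, and
\begin{equation}\label{eq:fourier}
	\hat f(\psi)=\sum_{x\in V}f(x)-q\sum_{P\not\leq H}f(P).
\end{equation}
So every weighting is $1$-balanced.
Moreover, a weighting which describes a multiset of $n$ points is $q\Delta$-balanced if and only if the multiset is $\Delta$-divisible and $f(0)\equiv-(q-1)n\pmod{q\Delta}$.

The following rules are immediate from the definition and will be used freely.
Being $N$-balanced is preserved by integer linear combinations, by extension by zero to a larger space, and by changing $f(0)$ by a multiple of $N$.
For an additive subgroup $U$, the map $\one_U$ is $\#U$-balanced.
If $f$ is $M$-balanced on $V$ and $g$ is $M'$-balanced on $W$, then $(x,y)\mapsto f(x)g(y)$ is $MM'$-balanced on $V\times W$.

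\begin{definition}
For a power $N$ of $p$ and $c\in\Z$, let $m_q(N,c)$ be the least norm of a projective $N$-balanced weighting $f$ over $\F_q$ with $f(0)\equiv c\pmod N$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item We have $m_q(N,c+c')\leq m_q(N,c)+m_q(N,c')$, and $m_q(N,c)\leq cqN$ for $c\geq0$.
\item With $d=(q-1)/(p-1)$, we have $m_q(N,dc)\leq d\cdot m_p(N,c)$.
\item A $\Delta$-divisible set of $n$ points over $\F_q$ exists if and only if $(q-1)n\geq m_q(N,-b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Place two weightings on the summands of a direct sum and add them.
For $c=1$, take $\one_U$ for a subspace $U$ with $N\leq\#U<qN$.

(b) Let $f$ be a weighting of $\F_p^v$, extended by zero to $\F_q^v$, and let $\gamma$ run through representatives of $\F_q^*/\F_p^*$.
The $d$ groups $\gamma\F_p^v$ intersect pairwise trivially, so $x\mapsto\sum_\gamma f(\gamma^{-1}x)$ has the required properties.

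(c) Necessity follows from \eqref{eq:fourier}.
Conversely, a weighting of least norm describes a $\Delta$-divisible set of $n_0\leq n$ points with $n_0\equiv n\pmod N$.
As we may form direct sums, it remains to find a $\Delta$-divisible set of exactly $N$ points.
Take the points spanned by the vectors of $\{1\}\times U$, where $U$ is an additive subgroup of order $N$ in some $\F_q$-vector space.
A linear form restricts to an $\F_p$-affine map $\{1\}\times U\to\F_q$, so the number of its zeros is a multiple of $N/q$.
\end{proof}

Part (b) multiplies the norm and $f(0)$ by $d$, which loses too much if $c$ is of order $N$.
In that range, we pass from $\F_p$ to $\F_q$ by means of a spread.

\begin{lemma}\label{lem:field}
Let $N_1$ be a power of $p$, let $M\geq N_1$ be a power of $q$, and let $0\leq c\leq N_1$. Then
\[
	m_q(MN_1,Mc)\leq M^2\,m_p(N_1,c)+2qMN_1^2.
\]
\end{lemma}

\begin{proof}
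The groups $S_\alpha=\{(x,\alpha x^p):x\in\F_M\}$ for $\alpha\in\F_M$, together with $S_\infty=\{0\}\times\F_M$, have order $M$ and partition the nonzero vectors of $\F_M^2$.
For $\gamma\in\F_q^*$ we have $\gamma S_\alpha=S_{\gamma^{1-p}\alpha}$, and $S_0$ and $S_\infty$ are fixed.

Let $h$ be a weighting of $\F_p^v\subseteq\F_q^v$ which attains $m_p(N_1,c)$, with $h(0)=c$.
Let $R$ be a set of representatives of $\F_M^*/(\F_q^*)^{p-1}$, and put $W=W_0\oplus W_\infty\oplus\bigoplus_{\rho\in R}W_\rho$ with $W_\rho=\F_q^v$.
For $\alpha=\gamma^{1-p}\rho$ define $h_\alpha(w)=h(\gamma^{-1}w)$ on $W_\rho$.
This is well defined, since $\alpha$ determines $\gamma$ up to a factor in $\F_p^*$.
On suitable spaces $W_0$ and $W_\infty$, take projective $N_1$-balanced weightings $h_0$ and $h_\infty$ over $\F_q$ with value $c$ at $0$ and norm at most $qN_1^2$, by Lemma~\ref{lem:basic}(a).
Extend all $h_\alpha$ by zero to $W$.
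Their supports meet pairwise at most in $0$, and $h_{\gamma^{1-p}\alpha}(\gamma w)=h_\alpha(w)$.
Therefore
\[
	f(y,w)=\sum_{\alpha\in\F_M\cup\{\infty\}}\one_{S_\alpha}(y)\,h_\alpha(w)-c\cdot\one_{\F_M^2\times\{0\}}(y,w)
\]
is a projective weighting of $\F_M^2\times W$ over $\F_q$, with $f(0)=Mc$ and $\|f\|=M\sum_\alpha\|h_\alpha\|$.
Each term is $MN_1$-balanced, the last one because $MN_1$ divides $M^2$.
\end{proof}

\section{Signed sets and changes of sign}\label{sect:signs}

We first allow the multiplicity $-1$.
The construction takes the projective dual, familiar from two-weight codes \cite{CK}, of a union of quadrics from a pencil.

\begin{lemma}\label{lem:signed}
Let $L$ be a prime power and $j\in\{0,\ldots,L\}$.
There is an $L^2$-balanced weighting $f$ of $\F_L^4$ with $f(a)\in\{-1,0,1\}$ for all $a\neq0$,
\[
	\max(0,jL-1)\leq f(0)\leq jL\qquad\text{and}\qquad\|f\|\leq j(L-j)L^2+L^2.
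\]
\end{lemma}

\begin{proof}
Let $Q$ be an irreducible binary quadratic form over $\F_L$, and write the vectors of $\F_L^4$ as $(x,y)$ with $x,y\in\F_L^2$.
The line $\ell\colon y=0$ and the $L$ quadrics
\[
	T_t\colon\ Q(x)+y_1^2=tQ(y)\qquad(t\in\F_L)
\]
partition $\PG(3,L)$.
The nonzero binary form $tQ(y)-y_1^2$ has $1-\eta_t$ zeros in $\PG(1,L)$, where $\eta_t\in\{-1,0,1\}$.
By \eqref{eq:binary}, $\#T_t=L^2+L+1+\eta_tL$.
Counting all points gives $\sum_t\eta_t=-1$.
So we can order $\F_L$ such that the $\eta_t$ read $-1,1,-1,\ldots,-1,0,\ldots,0$.
Let $B$ consist of the first $j$ elements, and put $e=\sum_{t\in B}\eta_t\in\{0,-1\}$ and $E=\bigcup_{t\in B}T_t$.
Then $\#E=j(L^2+L+1)+eL$.

Let $\pi$ be a plane.
It meets $\ell$, so it is not contained in any $T_t$.
Hence $\#(\pi\cap T_t)=L+1+\nu_tL$ with $\nu_t\in\{-1,0,1\}$.
Any two lines of $\pi$ meet, so $\nu_t=1$ holds for at most one $t$, and for none if $\ell\subseteq\pi$.
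Counting the points of $\pi$ gives $\sum_t\nu_t=-1$ if $\ell\subseteq\pi$, and $\sum_t\nu_t=0$ otherwise.
In both cases, $\nu_t=-1$ holds for at most one $t$.
Thus $\sum_{t\in B}\nu_t\in\{-1,0,1\}$.

Now define
\[
	f=\frac1L\Bigl(\sum_{P\in E}\one_{P^\perp}-j(L+1)\Bigr).
\]
For $a\neq0$, the value $f(a)$ is the sum $\sum_{t\in B}\nu_t$ for the plane $\pi=a^\perp$, and $f(0)=jL+e$.
Identify the characters with the vectors of $\F_L^4$ by the standard inner product.
Then $\hat f$ equals $L^2(j+eL)$ at $0$, equals $L^2$ at the nonzero vectors representing points of $E$, and vanishes elsewhere.
So $f$ is $L^2$-balanced, and Parseval's identity yields
\[
	\|f\|=(L-1)\#E+(j+eL)^2-(jL+e)^2=j(L-j)L^2+j^2-j+e^2(L-1).\qedhere
\]
\end{proof}

The next lemma replaces each nonzero vector by a paraboloid.
The type of the paraboloid decides whether the sign of the multiplicity is kept or reversed.

\begin{lemma}\label{lem:lift}
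Let $f$ be an $M$-balanced weighting of an $\F_p$-vector space $U$, and let $K$ be a power of $p$ divisible by $M$.
Let $u\mapsto Q_u$ be an $\F_p$-linear map from $U$ to the binary quadratic forms over $\F_K$, such that $Q_u$ is nondegenerate of type $\tau(u)$ for all $u\neq0$.
Then there is a $KM$-balanced weighting $f'$ of $U\times\F_K^2\times\F_K$ over $\F_p$ with the following values.
\begin{enumerate}[(i)]
\item For each $u\neq0$, we have $f'(u,a,z)=\tau(u)f(u)$ for a set of $K^2$ pairs $(a,z)$, and $f'(u,a,z)=0$ for all other pairs.
\item We have $f'(0,0,0)=(K-1)f(0)$, $f'(0,0,z)=-f(0)$ for $z\neq0$, and $f'(0,a,z)=0$ for $a\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau(0)=0$ and consider the weightings
\[
	g(u,a,z)=f(u)\cdot\#\{w\in\F_K^2:Q_u(w)+a\cdot w=z\},\qquad
	h(u,a,z)=f(u)\,(K-\tau(u)).
\]
For fixed $w$, the equation $Q_u(w)+a\cdot w=z$ defines an $\F_p$-subspace which is parametrized by $(u,a)\in U\times\F_K^2$.
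Therefore the contribution of $w$ to $g$ is $K^2M$-balanced, and so is $g$.
Since $h$ depends only on $u$, it is $K^3$-balanced.
Hence $g-h$ is $K^2M$-balanced.

Let $u\neq0$.
The polar form of $Q_u$ is nondegenerate, so for each $a$ there is a $w_0$ with $Q_u(w)+a\cdot w=Q_u(w+w_0)-Q_u(w_0)$ for all $w$.
By \eqref{eq:binary}, $g-h$ equals $K\tau(u)f(u)$ for $z=-Q_u(w_0)$ and vanishes for all other $z$.
For $u=0$, the number of solutions $w$ is $K$ if $a\neq0$, it is $0$ if $a=0$ and $z\neq0$, and it is $K^2$ if $a=0$ and $z=0$.
So $f'=(g-h)/K$ is integer-valued and as required.
\end{proof}

The types can be prescribed at will.
The argument is the one which Graham and Spencer \cite{GS} used for Paley tournaments.

\begin{lemma}\label{lem:types}
Let $U$ be an $\F_p$-vector space.
For every sufficiently large power $K$ of $p$ and every assignment $\tau$ of signs to the points of $U$, there is a map $u\mapsto Q_u$ as in Lemma~\ref{lem:lift} such that $Q_u$ has type $\tau(\langle u\rangle)$ for all $u\neq0$.
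\end{lemma}

\begin{proof}
Regard $U$ as an $\F_p$-subspace of $\F_K$.
Let $D$ be its number of points, and for $P=\langle u\rangle$ put $\alpha_P=u^{p-1}$.
These $D$ elements are well defined and distinct.
For $t\in\F_K$ different from all $-\alpha_P$, let
\[
	Q_u(w)=\begin{cases}
	uw_1^2-(u^p+tu)w_2^2&\text{if $p$ is odd},\\
	(u^2+tu)(w_1^2+w_1w_2)+uw_2^2&\text{if }p=2.
	\end{cases}
\]
This is $\F_p$-linear in $u$ and nondegenerate for $u\neq0$.
For $\langle u\rangle=P$, its type $\tau_P(t)$ is the quadratic character of $t+\alpha_P$ if $p$ is odd, and it is $(-1)^{\operatorname{Tr}(1/(t+\alpha_P))}$ if $p=2$.

For a nonempty set $S$ of points, the curve $y^2=\prod_{P\in S}(t+\alpha_P)$, or $y^2+y=\sum_{P\in S}1/(t+\alpha_P)$ if $p=2$, is absolutely irreducible of genus less than $D$.
The Hasse--Weil bound \cite{Stichtenoth} gives $\sum_t\prod_{P\in S}\tau_P(t)=O(\sqrt K)$, with a constant depending only on $D$.
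So the number of suitable $t$ is
\[
	2^{-D}\sum_t\prod_P\bigl(1+\tau(P)\tau_P(t)\bigr)=2^{-D}K+O(\sqrt K),
\]
which is positive for large $K$.
\end{proof}

\section{Proof of the main theorem}\label{sect:main}

We bound $m_q(N,c)$ separately for residues close to $0$ and for arbitrary residues.

\begin{proposition}\label{prop:ends}
There is a constant $C_0=C_0(q)$ such that $m_q(N,c)\leq|c|N+C_0N^{3/2}$ for all powers $N>1$ of $p$ and all $c$ with $|c|\leq N$.
\end{proposition}

\begin{proof}
Let $d=(q-1)/(p-1)$.
An $\F_p$-vector space of order $N$ and Lemma~\ref{lem:basic}(b) give $m_q(N,d)\leq dN$.
For $c\geq0$, write $c=ad+c'$ with $0\leq c'<d$.
Lemma~\ref{lem:basic}(a) yields $m_q(N,c)\leq cN+dqN$.

Let $K$ be the least power of $p$ with $K^2\geq N$, and let $U\leq\F_K$ be an $\F_p$-subspace of order $M=N/K$.
Apply Lemma~\ref{lem:lift} to $f=-\one_U$ and $Q_u=uQ$, where $Q$ is irreducible.
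The result is projective and $N$-balanced, has the value $1-K$ at $0$, and has norm
\[
	(M-1)K^2+K-1\leq(K-1)(N+1).
\]
With $D=d(K-1)$, Lemma~\ref{lem:basic}(b) gives $m_q(N,-D)\leq D(N+1)$.
For $c<0$, write $c=-aD+c'$ with $0\leq c'<D$.
Then $m_q(N,c)\leq(|c|+D)(N+1)+DqN$, and $D\leq d\sqrt{pN}$.
\end{proof}

The sets obtained from $-\one_U$ in this proof are two-weight sets of Denniston type \cite{Denniston}; for odd $p$, see \cite{DHJP,BXZ}.
Lemma~\ref{lem:lift} may be seen as an extension of that construction from subspaces to arbitrary balanced weightings and mixed types.

\begin{proposition}\label{prop:bulk}
Let $\delta>0$.
For every sufficiently large power $N$ of $p$ and all $c\in\{0,\ldots,N\}$,
\[
	m_q(N,c)\leq c(N-c)+\delta N^2.
\]
\end{proposition}

\begin{proof}
Fix a power $L$ of $p$ with $(2q+3)/L\leq\delta/2$.
Fix a power $K_0\geq L^2$ of $p$ such that Lemma~\ref{lem:types} applies to the $\F_p$-vector space $U=\F_L^4$ for all $K\geq K_0$.
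Every large $N$ can be written as $N=MN_1$, where $M$ is a power of $q$ and $N_1=KL^2$ with $K_0\leq K<qK_0$.
As $N_1$ is bounded, we may assume $M\geq N_1$ and $2q/M\leq\delta/2$.

Let $j=\lfloor cL/N\rfloor$ and $\beta=j/L$.
Take $f$ from Lemma~\ref{lem:signed} and put $c_0=f(0)$, so that $0\leq c_0\leq L^2$.
By Lemma~\ref{lem:types}, we can apply Lemma~\ref{lem:lift} with $\tau(u)=-1$ if $f(u)=-1$, and $\tau(u)=1$ for all other $u\neq0$.
The resulting weighting $f'$ is $N_1$-balanced.
Outside the subspace $Z=\{(0,0,z):z\in\F_K\}$, it takes the value $1$ exactly $K^2\|f\|$ times and vanishes otherwise.
On $Z\setminus\{0\}$, it equals $-c_0$.

Enlarge the ambient space by $c_0$ direct summands $Y_1,\ldots,Y_{c_0}$ of order $L^2$, and put $h=f'+\sum_i\one_{Z\oplus Y_i}$.
Then $h$ is a projective $N_1$-balanced weighting over $\F_p$ with $h(0)=Kc_0$ and
\[
	\|h\|\leq K^2\|f\|+c_0N_1\leq N_1^2\bigl(\beta(1-\beta)+L^{-2}+K^{-1}\bigr).
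\]
By Lemma~\ref{lem:field} and $K\geq L^2$,
\[
	m_q(N,MKc_0)\leq N^2\bigl(\beta(1-\beta)+2L^{-2}+2q/M\bigr).
\]
Now $MKc_0=Nc_0/L^2$ lies between $\beta N-N/L^2$ and $\beta N$.
Hence $0\leq c-MKc_0\leq2N/L$.
Also $\beta(1-\beta)N^2\leq c(N-c)+N^2/L$.
So Lemma~\ref{lem:basic}(a) gives
\[
	m_q(N,c)\leq c(N-c)+N^2\Bigl(\frac1L+\frac2{L^2}+\frac{2q}M+\frac{2q}L\Bigr)\leq c(N-c)+\delta N^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $f$ describe a $\Delta$-divisible multiset of $n$ points with multiplicities at most $\lambda$, and put $f(0)=0$.
By \eqref{eq:fourier}, all values of $\hat f$ are congruent to $b$ modulo $N$, so $(\hat f-b)(\hat f-b+N)\geq0$.
Averaged over all characters, $\hat f$ has mean $0$ and $\hat f^2$ has mean $\sum_xf(x)^2\leq\lambda(q-1)n$.
Therefore
\begin{equation}\label{eq:lambda}
	\lambda(q-1)n\geq b(N-b),
\end{equation}
and (i) is the case $\lambda=1$.

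(ii) By Lemma~\ref{lem:basic}(c), we have to show that
\[
	m_q(N,-b)\leq(1+\varepsilon)\,b(N-b)+CN^{3/2}.
\]
Let $\eta=\varepsilon/(1+\varepsilon)$ and $b'=\min(b,N-b)$.
If $b'\leq\eta N$, then $b'N\leq(1+\varepsilon)b(N-b)$, and Proposition~\ref{prop:ends} applies with $c=-b$ or $c=N-b$.
Otherwise $b(N-b)\geq\eta^2N^2$, and Proposition~\ref{prop:bulk} with $c=N-b$ and $\delta=\varepsilon\eta^2$ gives the claim for all large $N$.
The finitely many remaining $N$ are covered by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
Since $b(N-b)\leq N^2/4$, the upper bound in the first claim follows from Theorem~\ref{thm:main}(ii).
For the lower bound, apply part (i) to the residue class with $b=\lfloor N/2\rfloor$.

Now let $q=2$, $\Delta=2^r$ and $r\geq2$.
The length $2^{2r}-2^r$ has $b=2^r$ and is excluded by (i).
All $n\geq2^{2r}-2^{r-1}$ are lengths by \cite[Th.~2]{Binary}.
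Fix $\delta>0$ and let $2^{2r}-(1-\delta)2^r\leq n<2^{2r}-2^{r-1}$.
Then $b\geq(1+\delta)2^r$, so $b(N-b)\leq(1-\delta^2)2^{2r}$.
By (ii) with $\varepsilon=\delta^2$, all these $n$ are lengths if $r$ is large.
\end{proof}

\begin{remark}\label{rem:error}
Condition (i) is not sufficient by itself.
For $q=2$ and $\Delta=8$, the integer $n=59$ satisfies it but is not a length \cite{HKKW}.
Furthermore, by \cite[Prop.~1]{KK} the integer $rq^{r+1}-[r+1]_q$ is not the effective length of any $q^r$-divisible code, although it has $b=1$.
So the term $CN^{3/2}$ cannot be replaced by anything of smaller order than $N\log N$.
\end{remark}

Theorem~\ref{thm:main} extends to codes with repeated columns.
At $\lambda=\Delta$, the threshold below is of order $N\log N$, which is the order of the Frobenius number in \cite{KK}.

\begin{corollary}
For every $q$ and $\varepsilon>0$ there is a constant $C'$ such that the following holds for all powers $\lambda\leq\Delta$ of $p$.
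For a $\Delta$-divisible multiset of $n$ points with multiplicities at most $\lambda$ to exist, $(q-1)n\geq b(N-b)/\lambda$ is necessary, and
\[
	(q-1)n\geq(1+\varepsilon)\,\frac{b(N-b)}{\lambda}+C'N\bigl(\sqrt{N/\lambda}+\log\lambda\bigr)
\]
is sufficient.
\end{corollary}

\begin{proof}
Necessity is \eqref{eq:lambda}.
Let $\lambda=p^j$, and choose $c=\sum_{i<j}a_ip^i$ with $0\leq a_i<p$ such that $\lambda$ divides $b+c$.
For each $i<j$, take $a_i$ copies of the $p^i$-fold repetition of a subspace whose order is the least power of $q$ which is at least $N/p^i$.
Their direct sum is $\Delta$-divisible.
Its size $n_0$ satisfies $(q-1)n_0\leq jpqN$ and $(q-1)n_0\equiv-c\pmod N$.
Hence $n'=(n-n_0)/\lambda$ is an integer with $(q-1)n'\equiv(b+c)/\lambda\pmod{N/\lambda}$.
We have $b+c\leq N$ and $(b+c)(N-b-c)\leq b(N-b)+\lambda N$.
So for large $C'$, Theorem~\ref{thm:main}(ii) provides a $\Delta/\lambda$-divisible set of $n'$ points.
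Add its $\lambda$-fold repetition as a further direct summand.
\end{proof}

\section{Application to partial spreads}\label{sect:spreads}

Let $k\geq2$.
A \emph{partial spread} is a set of $k$-subspaces of $\F_q^v$ which intersect pairwise trivially.
Its maximum size is denoted by $A_q(v,2k;k)$, and the uncovered points are its \emph{holes}.
The holes form a $q^{k-1}$-divisible set whose size is congruent to $[v]_q$ modulo $[k]_q$ \cite[Th.~8]{HKK}.
This is the source of the upper bounds in \cite[Sect.~7.1]{KK}.
Over prime fields and in large dimension, there is no further obstruction.

\begin{theorem}\label{thm:holes}
Let $q$ be prime, and let $\cP$ be a $q^{k-1}$-divisible set of $n$ points.
For every sufficiently large $v$ with $[v]_q\equiv n\pmod{[k]_q}$, a copy of $\cP$ is the hole set of a partial spread of $k$-subspaces in $\F_q^v$.

Consequently, for fixed $k$ and all sufficiently large $v$,
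\[
	A_q(v,2k;k)=\frac{[v]_q-n^*}{[k]_q},
\]
where $n^*\geq0$ is the least size of a $q^{k-1}$-divisible set with $n^*\equiv[v]_q\pmod{[k]_q}$.
\end{theorem}

The proof follows a pattern known from design theory, see \cite{Keevash}: find a solution with integer coefficients, remove the multiplicities by local exchanges, and complete the result.

\subsection{Realizing a set of holes}
Let $\Lambda$ be the group of integer-valued functions on the points of $V$ which is generated by the $\one_U$ with $\dim U=k$.
The first step of the next proof is the classical description of the geometric codes over prime fields \cite{DGM}.

\begin{lemma}\label{lem:lattice}
Let $q$ be prime and $v=\dim V>k$.
Let $g$ be an integer-valued function on the points of $V$ whose sum is divisible by $[k]_q$, and whose sum outside any hyperplane is divisible by $q^{k-1}$.
Then $g\in\Lambda$.
\end{lemma}

\begin{proof}
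\emph{Step 1.}
We show by induction on $k\geq0$ that every $q^k$-balanced weighting $f$ is an integer combination of functions $q^i\one_W$ with $\dim W\geq k-i$.
This is clear for $k=0$, so let $k\geq1$.

Let $R_j$ be the $\F_q$-span of the functions $\one_W\colon V\to\F_q$ with $W$ of codimension at most $j$.
We have $\one_W=\prod(1-\ell^{q-1})$, where $\ell$ runs through linear forms defining $W$.
Since $q$ is prime, the powers $\ell^{q-1}$ of all linear forms span the forms of degree $q-1$.
So $R_j$ is spanned by the monomials of degrees $0,q-1,\ldots,j(q-1)$.

The sum of $f$ over $W$ is the average of $\hat f$ over the characters which are trivial on $W$.
Hence $f\bmod q$ is orthogonal to $R_{k-1}$.
Write $f\bmod q$ as a polynomial with exponents at most $q-1$.
As $f$ is a weighting, all terms have degree divisible by $q-1$.
If $\prod x_i^{a_i}$ is a term of the largest degree $j(q-1)$, then $f\bmod q$ is not orthogonal to $\prod x_i^{q-1-a_i}\in R_{v-j}$.
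So $v-j\geq k$, and $f\bmod q$ is a combination of functions $\one_W$ with $\dim W\geq k$.
Subtract this combination, divide by $q$, and apply the induction hypothesis.

\emph{Step 2.}
If $\dim W\geq k-i$, then $mq^i\one_W\in\Lambda$ for some $m$ coprime to $q$.
Indeed, for $\dim W\geq k$ the sum of all $k$-subspaces of $W$ is $m\one_W$, where $m$ is a Gaussian binomial coefficient and thus $m\equiv1\pmod q$.
For $\dim W<k$, choose $Z\geq W$ with $\dim Z=\dim W+2$.
The $q+1$ subspaces strictly between $W$ and $Z$ sum to $\one_Z+q\one_W$, and we use induction on $i$.
By \eqref{eq:fourier}, $g$ extends to a $q^k$-balanced weighting.
So Step~1 shows that $mg\in\Lambda$ for some $m$ coprime to $q$.

\emph{Step 3.}
Let $P$ and $P'$ be points in a $(k+1)$-subspace $Z$.
The $k$-subspaces of $Z$ through $P$ sum to $[k-1]_q\one_Z+q^{k-1}\one_P$, so $q^{k-1}(\one_P-\one_{P'})\in\Lambda$.
As $g$ differs from an element of $\Lambda$ by a function of sum zero, we get $q^{k-1}g\in\Lambda$.
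Together with Step~2, this gives $g\in\Lambda$.
\end{proof}

The next two lemmas hold for every prime power $q$.

\begin{lemma}\label{lem:exchange}
Let $\cP$ and $Z$ be sets of points with $\one_{\cP}-\one_Z\in\Lambda$.
In some larger space, there are families $\cA$ and $\cB$ of $k$-subspaces such that the two sides of
\begin{equation}\label{eq:trade}
	\one_{\cP}+\sum_{A\in\cA}\one_A=\one_Z+\sum_{B\in\cB}\one_B
\end{equation}
are equal and take only the values $0$ and $1$ on points.
\end{lemma}

\begin{proof}
By assumption, \eqref{eq:trade} holds for some multisets $\cA$ and $\cB$.
Denote the common value by $\mu$.
In $T=\F_q^k\otimes\F_q^k$, consider the \emph{rows} $x\otimes\F_q^k$ and the \emph{columns} $\F_q^k\otimes y$, for points $x,y$ of $\F_q^k$.
The rows partition the points of rank one, and so do the columns.
A row and a column meet in one point, and their span contains no points of rank one outside their union.
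To \emph{attach} $T$ along a subspace of the current ambient space $X$ means to enlarge $X$ by a copy of $T$ which meets $X$ in exactly that subspace.

First, treat each original member $B$ of $\cB$ in turn.
Attach $T$ along $B$ such that $B$ is a row.
Replace $B$ in $\cB$ by all columns, and add the other rows to $\cA$.
This preserves \eqref{eq:trade}, does not change $\mu$ on $X$, and gives $\mu\leq1$ on the new points.
The columns meet $X$ in one point, and the new rows do not meet $X$.
So after all these steps:
\begin{equation}\label{eq:invariant}
	\text{any $A\in\cA$ and $B\in\cB$ have at most one point in common.}
\end{equation}

Now let $P$ be a point with $\mu(P)\geq2$.
There are $A\in\cA$ and $B\in\cB$ through $P$, and $A\cap B=P$ by \eqref{eq:invariant}.
Attach $T$ along $A+B$ such that $A$ is a row and $B$ is a column.
Replace $A$ in $\cA$ by the columns other than $B$, and replace $B$ in $\cB$ by the rows other than $A$.
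On both sides of \eqref{eq:trade}, this lowers the value at $P$ by $1$, keeps all other values on $X$, and puts the value $1$ on the points of rank one outside $X$.
Each new member meets $X$ in one point, so \eqref{eq:invariant} is preserved.
After finitely many steps, $\mu\leq1$.
\end{proof}

The last step is an embedding result of the kind studied by Beutelspacher \cite{Beu78}.

\begin{lemma}\label{lem:complete}
Let $Z,B_1,\ldots,B_m\leq V_1$ intersect pairwise trivially, where $\dim B_i=k\leq\dim Z$.
Let $V\geq V_1$ have dimension $v\geq k\dim V_1+k$ with $v\equiv\dim Z\pmod k$.
Then the points of $V$ outside $Z\cup B_1\cup\dots\cup B_m$ can be partitioned into $k$-subspaces.
\end{lemma}

\begin{proof}
We use the following construction from \cite{Beu75}.
If $\dim S=k\leq\dim X$, then the points of $S\oplus X$ outside $X$ can be partitioned into $k$-subspaces, one of which is $S$.
Indeed, identify $X$ with a field, fix a linear injection $\iota\colon S\to X$, and take the graphs of the maps $x\iota$ for $x\in X$.
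By iteration, $W'\setminus W$ can be partitioned into $k$-subspaces whenever $W\leq W'$, $\dim W\geq k$ and $\dim W'\equiv\dim W\pmod k$.

For $W\leq V_1$ write $\tilde W=W\otimes\F_{q^k}\geq W$.
We may assume $V=\tilde V_1\oplus X$ with $\dim X\geq k$.
The one-dimensional $\F_{q^k}$-subspaces $S$ of $\tilde V_1$ form a spread of $k$-subspaces.
Apply the above construction to $S\oplus X$ for each $S\not\leq\tilde Z$.
This partitions $V$ into $\tilde Z\oplus X$ and $k$-subspaces, among which are all $S\not\leq\tilde Z$.
The spaces $\tilde B_i$ are pairwise disjoint unions of such $S$.
Finally, discard the members contained in the $\tilde B_i$, and partition $\tilde B_i\setminus B_i$ and $(\tilde Z\oplus X)\setminus Z$ as in the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Fix the remainder $s$ of $v$ modulo $k$.
In an ambient space of $\cP$ of dimension at least $2k$, choose a subspace $Z$ of dimension $k+s$.
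Since $[k+s]_q\equiv[v]_q\equiv n\pmod{[k]_q}$, Lemma~\ref{lem:lattice} gives $\one_{\cP}-\one_Z\in\Lambda$.
Take $\cA$ and $\cB$ from Lemma~\ref{lem:exchange}.
For large $v$, Lemma~\ref{lem:complete} partitions the points outside $Z\cup\bigcup\cB$ into $k$-subspaces.
By \eqref{eq:trade}, these subspaces together with $\cA$ form a partial spread with hole set $\cP$.
The formula for $A_q(v,2k;k)$ follows, as $n^*$ depends only on $s$.
\end{proof}

\begin{example}
The positive lengths of the projective $8$-divisible binary codes are $15$, $16$, $30$--$32$, $45$--$51$ and all $n\geq60$ \cite{HKKW}.
The least of them which is congruent to $7$ modulo $15$ is $67$.
Hence $A_2(v,8;4)=(2^v-68)/15$ for all sufficiently large $v\equiv3\pmod4$.
This exceeds the size of the partial spreads in \cite{Beu75} by $3$.
\end{example}

\subsection{The bound of Drake and Freeman}
Let $v\equiv s\pmod k$ with $0<s<k<v$, and define the \emph{deficiency} $\sigma$ by
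\[
	A_q(v,2k;k)=\frac{q^v-q^s}{q^k-1}-\sigma.
\]
Beutelspacher's construction \cite{Beu75} gives $\sigma\leq q^s-1$, and equality holds for $k>[s]_q$ by N\u{a}stase and Sissokho \cite{NS}.
To our knowledge, the construction had been improved only for $(q,k,s)=(2,3,2)$ \cite{EJSSS}.
Drake and Freeman \cite[Cor.~8]{DF} proved $\sigma>\theta$, where
\[
	2\theta=\sqrt{1+4q^k(q^k-q^s)}-(2q^k-2q^s+1).
\]
Since $\frac25q^s-1<\theta<\frac12q^s$, these two bounds differ by a factor of about $2$ or more.

\begin{theorem}\label{thm:DF}
For every prime $q$ and every $\varepsilon>0$ there is a constant $C''$ such that, for all $0<s<k$ and all sufficiently large $v\equiv s\pmod k$,
\[
	\theta<\sigma\leq(1+\varepsilon)\,\theta+C''q^{k/2}.
\]
In particular, $\sigma=(1+o(1))\,\theta$ if $s-k/2\to\infty$ and $v$ is large in terms of $k$.
\end{theorem}

\begin{proof}
Let $N=q^k$, take $C$ from Theorem~\ref{thm:main}, and put
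\[
	\sigma'=\bigl\lceil(1+\varepsilon)(\theta+1)+C\sqrt N\,\bigr\rceil.
\]
It suffices to show $\sigma\leq\sigma'$.
By Beutelspacher's bound, we may assume $\sigma'\leq q^s-1$.
For $n=[s]_q+\sigma'[k]_q$ we have $(q-1)n=\sigma'N+b$ with $b=q^s-1-\sigma'$.
By the definition of $\theta$, the number $b_0=q^s-1-\theta$ satisfies $b_0(N-b_0)=\theta N+b_0$.
As $0\leq b\leq b_0\leq N/2$, we get $b(N-b)\leq(\theta+1)N$.
So Theorem~\ref{thm:main}(ii) provides a $q^{k-1}$-divisible set of $n$ points.
By Theorem~\ref{thm:holes}, it is the hole set of a partial spread of size $(q^v-q^s)/(q^k-1)-\sigma'$ for all large $v\equiv s\pmod k$.
\end{proof}

\section{Conclusion}\label{sect:conclusion}
The following problems remain open.
\begin{itemize}
\item Can Theorem~\ref{thm:main}(ii) be proved with $\varepsilon=0$ and an error term $O(N^{2-\delta})$ for some $\delta>0$?
In our proof, the loss comes from Lemma~\ref{lem:types}, where $K$ is exponential in the number of points.
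\item What is the shortest length in a residue class with $b=O(\sqrt N)$?
By Remark~\ref{rem:error}, the quadratic bound is not asymptotically sharp for $b=1$.
The answer would also settle the range $s\leq k/2$ left open by Theorem~\ref{thm:DF}.
\item Does Theorem~\ref{thm:DF} hold for all prime powers $q$?
Primality is used only in Lemma~\ref{lem:lattice}.
It would also be interesting to know how large $v$ has to be in Theorem~\ref{thm:holes}.
\end{itemize}

\end{document}
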